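\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ee}{\mathbf e}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}

\title[Sharp non-uniqueness for a system of qDNLS]{Sharp non-uniqueness for a system of quadratic derivative nonlinear Schr\"odinger equations}
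\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Colin--Colin system of quadratic derivative nonlinear Schr\"odinger equations, for the coefficients for which Hirayama and Kinoshita proved well-posedness in $H^s$ with $s\ge 1/2$ $(d=2)$ and $s>1/2$ $(d=3)$. The exponent $1/2$ was known to be the limit of the iteration argument. We prove that it is the limit of well-posedness itself. For every $s<1/2$, each datum in a dense subset of $H^s$ has a continuum of solutions, all of which are strong limits of smooth solutions. Thus the two-dimensional problem is well-posed if and only if $s\ge1/2$, although its scaling critical space is $L^2$. The solutions come from a cascade of three-wave instabilities that starts at infinite frequency. Its growth is established by a Phragm\'en--Lindel\"of argument.
\end{abstract}
\maketitle

\section{Introduction}
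This paper is concerned with the initial value problem
\begin{equation}\label{sys}
\begin{cases}
(i\p_t+\alpha\Delta)u=-(\nabla\cdot w)v,\\
(i\p_t+\beta\Delta)v=-(\nabla\cdot\overline w)u,\\
(i\p_t+\gamma\Delta)w=\nabla(u\cdot\overline v),\\
(u,v,w)|_{t=0}\in\cH^s:=(H^s(\R^d))^{3d},
\end{cases}
\end{equation}
for $\C^d$-valued functions $u,v,w$, with $\alpha,\beta,\gamma\in\R\setminus\{0\}$ and $d=2$ or $3$. M.~Colin and T.~Colin \cite{CC} derived it to describe the interaction of a laser with a plasma. If $U=(u,v,w)$ is a solution, then so is $\Lambda^{-1}U(\Lambda^{-2}t,\Lambda^{-1}x)$ for $\Lambda>0$, so the critical exponent is $s_c=d/2-1$. Smooth solutions conserve $\|u\|_{L^2}^2+\|v\|_{L^2}^2$ and $\|u\|_{L^2}^2+\|w\|_{L^2}^2$. The theory depends on the coefficients through
\[
\theta:=\beta\gamma-\alpha\beta-\alpha\gamma,\qquad
\kappa:=(\alpha-\beta)(\alpha-\gamma)(\beta+\gamma).
\]

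Let us recall what is known. Hirayama \cite{Hi} proved well-posedness for $s\ge s_c$ when $\theta>0$, and for $s\ge1$ when $\theta\le0$ and $\kappa\ne0$. In the case
\begin{equation}\label{coef}
\theta<0,\qquad\kappa\ne0,
\end{equation}
he also showed that the flow map is not $C^2$ for $s<1/2$. Under \eqref{coef}, Hirayama and Kinoshita \cite{HK} reached $s\ge1/2$ for $d=2$ and $s>1/2$ for $d=3$ by means of a nonlinear Loomis--Whitney inequality. Hirayama, Kinoshita, and Okamoto extended this to $\alpha=\beta$ in \cite{HKO21} and treated radial data in \cite{HKO20}.

These results are optimal for the iteration argument, but the failure of that argument does not imply ill-posedness. The system \eqref{sys} itself gives an example. If $\alpha=\gamma$ and $\beta+\gamma\ne0$, the flow map is not $C^2$ for any $s$ \cite{Hi}, and yet the problem is well-posed for $s>(d+1)/2$ (Akase \cite{Ak}; see also \cite{HKO22}). Genuine ill-posedness is known when $\beta+\gamma=0$: the flow map is discontinuous on the torus \cite{HKO25}, and Kondo and Okamoto \cite{KO} found data with no solution. Under \eqref{coef}, however, it has remained open whether $1/2$ is the true threshold. In two dimensions, both the scaling and the conservation laws suggest that one might go down to $L^2$.

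We show that $1/2$ is the true threshold; see Table~\ref{tab}.
\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
 & $d=2$ & $d=3$\\ \hline
scaling exponent & $s_c=0$ & $s_c=1/2$\\ \hline
well-posed \cite{HK} & $s\ge1/2$ & $s>1/2$\\ \hline
flow map not $C^2$ \cite{Hi} & $s<1/2$ & $s<1/2$\\ \hline
non-unique for dense data (this paper) & $s<1/2$ & $s<1/2$\\ \hline
\end{tabular}
\caption{The problem \eqref{sys} under \eqref{coef}}\label{tab}
\end{table}

\begin{defn}
Let $X^{s,b}_\nu$ be Bourgain's space \cite{Bo}, with norm $\|e^{-it\nu\Delta}f\|_{H^b_tH^s_x}$, and let $X^{s,b}_{\nu,T}$ be its restriction to $[0,T]$. A solution is \emph{smooth} if it belongs to $C([0,T];\cH^m)$ for every $m$.
\end{defn}

Our main result is the following, where $\ee=(1,0,\dots,0)$.

\begin{thm}\label{main}
Let $d=2$ or $3$, assume \eqref{coef}, and let $\frac14<s<\frac12$. There is $\varphi\in H^s(\R^d)$, of arbitrarily small norm, with the following property. For every $U_0\in\cH^1$ there are $T>0$ and solutions $U_\omega\in C([0,T];\cH^s)$, $\omega\in[0,1]$, of \eqref{sys} with the same initial datum $U_0+(\varphi\ee,0,0)$ such that
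\begin{enumerate}
\item[(i)] $U_\omega(t)\ne U_{\omega'}(t)$ whenever $\omega\ne\omega'$ and $0<t\le T$;
\item[(ii)] $U_\omega-(e^{it\alpha\Delta}\varphi\,\ee,0,0)\in X^{3/4,b_0}_{\alpha,T}\times X^{3/4,b_0}_{\beta,T}\times X^{3/4,b_0}_{\gamma,T}$ for some $b_0>\frac12$;
\item[(iii)] each $U_\omega$ is a limit in $C([0,T];\cH^s)$ of smooth solutions.
\end{enumerate}
\end{thm}

By (ii) and $s>1/4$, the nonlinear terms are ordinary products in $C([0,T];H^{-2})$, and the equations hold in the sense of distributions.

\begin{cor}\label{cor}
Let $d=2$ or $3$, assume \eqref{coef}, and let $s<\frac12$. There are no nonempty open set $\mathcal O\subset\cH^s$ and time $T>0$ for which the flow map on smooth data extends to a continuous map from $\mathcal O$ to $C([0,T];\mathcal D')$. In particular, for $d=2$ the problem \eqref{sys} is locally well-posed in $\cH^s$ if and only if $s\ge\frac12$.
\end{cor}

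\begin{rem}
The solutions $U_\omega$ lie in the Fourier restriction spaces, satisfy both conservation laws above, and differ from each other by functions in $C([0,T];\cH^{3/4})$. For $d=3$, the function $\varphi$ belongs to the critical Besov space $B^{1/2}_{2,\infty}$. We do not treat $d=1$, the case $\theta=0$, or the endpoint $(d,s)=(3,1/2)$.
\end{rem}

We explain the idea. The triple $(e^{it\alpha\Delta}\varphi\,\ee,0,0)$ solves \eqref{sys}. Consider a wave packet in $u$ with frequency $N\ee$, length $Nh$, width $h^{1/2}$, and amplitude $(Nh)^{-1}$; we call it a \emph{pump}. In time $h$ it couples a resonant pair of waves in $v$ and $w$ with a strength of order one. Its $L^2$ norm is only $N^{-1/2}h^{(d-3)/4}$. So, if $h$ is a small negative power of $N$, a function in $H^s$ with $s<1/2$ can contain a pump at every scale. Since $\theta<0$, there are two collinear resonances, and using them alternately lowers the frequency by a fixed factor. We place the pumps so that they pass a signal from infinite frequency at $t=0$ down to finite frequency at $t>0$.

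The envelopes of these waves obey a discretely self-similar linear system, whose monodromy operator is a compact perturbation of a unitary operator. The main difficulty is to find an eigenvalue outside the unit disc. For this we make the amplitude of the pumps complex. The evolution is unitary for imaginary amplitudes, and it grows at most exponentially in the amplitude on a large disc. A lower bound for a single Taylor coefficient then forces growth at some real amplitude.

Several of these ideas have antecedents. Cascades from infinite frequency were used to prove non-uniqueness by Christ \cite{Ch} for generalized solutions of the periodic cubic Schr\"odinger equation, and by Coiculescu--Palasek \cite{CP} and Cheskidov--Dai--Palasek \cite{CDP} for the Navier--Stokes equations. Jia and \v Sver\'ak \cite{JS} proposed deriving non-uniqueness from an unstable eigenvalue in self-similar variables. Resonant instabilities in laser-plasma models were studied in \cite{CM,LT}. Our use of a complex parameter is in the spirit of Herman's subharmonicity method \cite{He}.

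\medskip
\noindent{\bf Notation.}
We write $x=(x^{(1)},y)\in\R\times\R^{d-1}$, $\xi=(\xi^{(1)},\xi^\perp)$, $\p_1=\p/\p x^{(1)}$, and $f(x)=\int e^{ix\cdot\xi}\widehat f(\xi)\,d\xi$. The symbols $\lesssim$, $\sim$, $\ll$ have their usual meaning. The free evolution of \eqref{sys} is denoted by $e^{t\mathcal L}$, and $e^{-t\mathcal L}U(t)$ is called the \emph{profile} of $U$. We use the cylinders
\[
\cB(N,P):=\{\xi\in\R^d:\ |\xi^{(1)}|\le P^3/N,\ |\xi^\perp|\le P\},
\]
whose measure is $\lesssim P^5/N$ for $P\ge1$. The condition \eqref{coef} is assumed throughout.

Section 2 contains the function spaces and the bilinear estimates. In Section 3 we prove that the envelope system is unstable, and in Section 4 we transfer this to the linearization of \eqref{sys}. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section 5.

\section{Function spaces and bilinear estimates}
We use the following result of \cite{HK}.

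\begin{prop}[{\cite[Proposition 2.1]{HK}}]\label{HKest}
There is $b'\in(0,\frac12)$ such that
\begin{align*}
\|(\nabla\cdot w)v\|_{X^{3/4,-b'}_\alpha}&\lesssim\|w\|_{X^{3/4,b'}_\gamma}\|v\|_{X^{3/4,b'}_\beta},\\
\|(\nabla\cdot\overline w)u\|_{X^{3/4,-b'}_\beta}&\lesssim\|w\|_{X^{3/4,b'}_\gamma}\|u\|_{X^{3/4,b'}_\alpha},\\
\|\nabla(u\cdot\overline v)\|_{X^{3/4,-b'}_\gamma}&\lesssim\|u\|_{X^{3/4,b'}_\alpha}\|v\|_{X^{3/4,b'}_\beta}.
\end{align*}
\end{prop}

The norms in \cite{HK} are $\ell^1$ and $\ell^\infty$ in the modulation; the form above follows by increasing $b'$ slightly. We fix $b$ with $\frac12<b\le\min(\frac9{16},1-b')$.

\begin{defn}
Let $H$ be a Hilbert space and $I=[t_*,t_*+h]$ with $0<h\le1$. We set
\[
\|F\|_{X(I)}:=\|F(t_*+h\,\cdot)\|_{H^b((0,1);H)},\quad
\|G\|_{Y(I)}:=h\|G(t_*+h\,\cdot)\|_{H^{b-1}((0,1);H)},
\]
where $H^{b-1}$ is the dual of $H^{1-b}$. For a family of operators $K=K(t)$, we denote by $\|K\|_I$ the norm of $F\mapsto KF$ from $X(I)$ to $Y(I)$, and by $\|K\|_*$ its norm from $H^b(\R;H)$ to $H^{b-1}(\R;H)$.
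\end{defn}

Since $1-b<1/2$, sharp time cutoffs are bounded on $Y(I)$. Rescaling the standard estimates on $(0,1)$, we have
\begin{gather}
\sup_{t\in I}\|F(t)\|_H\lesssim\|F\|_{X(I)}\sim\|F(t_*)\|_H+\|\p_tF\|_{Y(I)},\label{lin}\\
\|K\|_I\lesssim|I|\sup_{t\in I}\|K(t)\|_{H\to H},\qquad\|K\|_I\lesssim\|K\|_*.\label{triv}
\end{gather}
For the last inequality, note that an extension of $F$ has $H^b(\R)$ norm $\lesssim h^{1/2-b}\|F\|_{X(I)}$, and that $\|G\|_{Y(I)}\lesssim h^{b-1/2}\|G\|_{H^{b-1}(\R)}$. If $\|K\|_I$ is small, then by \eqref{lin} the equation $\p_tF=KF+G$ is uniquely solvable in $X(I)$ with data at either endpoint. The solution operator depends continuously on $K$ in the norm $\|\cdot\|_I$.

For profiles, \eqref{sys} reads $\p_tF=\cN(F,F)$, where $\cN$ is time dependent, symmetric, and real bilinear. Proposition~\ref{HKest} and the same rescaling give
\begin{equation}\label{nonlin}
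\|\cN(F,F')\|_{Y(I)}\lesssim|I|^{a}\|F\|_{X(I)}\|F'\|_{X(I)},\qquad a:=\tfrac12-b',
\end{equation}
for $H=\cH^{3/4}$.

\begin{defn}
Let $\rho=1+\e$ with $0<\e\ll1$, and put $T_n:=\rho^{-2n-1/2}$ and $I_n:=[T_{n+1},T_n]$. For $\mu>0$ and $T=T_{n_0}$ with $n_0\ge0$, let $\cX_T(H)$ be the space of continuous functions $F:(0,T]\to H$ such that
\[
\|F\|_{\cX_T}:=\sup_{n\ge n_0}T_n^{-\mu}\|F\|_{X(I_n)}<\infty.
\]
We write $\cI G(t):=\int_0^tG(t')\,dt'$.
\end{defn}

Summing \eqref{lin} over the intervals $I_n$, we obtain
\begin{equation}\label{duh}
\|\cI G\|_{\cX_T}\le C_{\e,\mu}\sup_{n\ge n_0}T_n^{-\mu}\|G\|_{Y(I_n)}.
\end{equation}

Multiplication by a pump will be estimated with the Cauchy--Schwarz argument of \cite{KPV}.

\begin{lemm}\label{CS}
Let $\cB$ be a translate of $\cB(N,Q)$ with $Q\ge1$. On $L^2(\R^d)$, let
\[
K(t)f(\eta)=\int m(\eta,\zeta)e^{it\Psi(\eta,\zeta)}f(\zeta)\,d\zeta,
\]
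where $\Psi$ is real and smooth and $m$ vanishes unless $\eta+\zeta\in\cB$. Then
\begin{equation}\label{CS1}
\|K\|_*^2\lesssim|\cB|\sup_{\tau,\eta}\int\frac{|m(\eta,\zeta)|^2}{\LR\tau^{2-2b}\LR{\tau-\Psi(\eta,\zeta)}^{2b}}\,d\zeta.
\end{equation}
Suppose moreover that $P\ge1$ and that, for each $\eta$, one of the following holds:
\begin{enumerate}
\item[(a)] $|\Psi(\eta,\cdot)|\gtrsim P^3$ on the support of $m(\eta,\cdot)$;
\item[(b)] some component of $\nabla_{\zeta^\perp}\Psi(\eta,\cdot)$ has modulus $\gtrsim P$ on $\cB-\eta$.
\end{enumerate}
Then $\|K\|_*\lesssim\|m\|_{L^\infty}Q^5N^{-1}P^{-1/2}$.
\end{lemm}

\begin{proof}
Let $\widetilde F$ be the Fourier transform of $F$ in time. The transform of $KF$ is $\int m\,\widetilde F(\tau-\Psi,\zeta)\,d\zeta$, and the square of its modulus is at most
\[
\int\frac{|m|^2}{\LR{\tau-\Psi}^{2b}}\,d\zeta\ \int_{\cB-\eta}\LR{\tau-\Psi}^{2b}|\widetilde F(\tau-\Psi,\zeta)|^2\,d\zeta.
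\]
Multiplying by $\LR\tau^{2b-2}$ and integrating in $\tau$ and $\eta$, we get \eqref{CS1}. In case (a), the denominator in \eqref{CS1} is $\gtrsim\LR\Psi^{2-2b}\gtrsim P$. In case (b), we integrate first in the relevant component of $\zeta^\perp$ and use $2b>1$. In both cases the integral is $\lesssim\|m\|_{L^\infty}^2|\cB|P^{-1}$.
\end{proof}

\section{Instability of the envelope system}
\subsection{The envelope system}
The resonance function of \eqref{sys} is
\[
\Phi(\eta,\zeta):=\alpha|\eta+\zeta|^2-\beta|\eta|^2-\gamma|\zeta|^2.
\]
For real numbers $\eta$ and $\xi$ we have
\begin{equation}\label{factor}
\Phi(\eta\ee,(\xi-\eta)\ee)=-(\beta+\gamma)(\eta-\ell_1\xi)(\eta-\ell_2\xi),
\end{equation}
where $\ell_1,\ell_2$ are the two numbers $(\gamma\pm\sqrt{-\theta})/(\beta+\gamma)$. They differ from $0$ and $1$ because $\kappa\ne0$. The ratios $r_i:=\ell_i/(1-\ell_i)$ are the distinct roots of $(\alpha-\beta)r^2+2\alpha r+\alpha-\gamma=0$. Their sum is not zero, so we may label them in such a way that
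\[
\lambda:=r_1/r_2\quad\text{satisfies}\quad|\lambda|>1.
\]
The three waves of a resonant triple have the velocities $c_u=2\alpha\xi$, $c_v=2\beta\ell_i\xi$, and $c_w=2\gamma(1-\ell_i)\xi$. A direct calculation gives
\begin{equation}\label{vel}
c_v-c_u=\pm2\sqrt{-\theta}\,(1-\ell_i)\xi,\qquad c_w-c_u=\mp2\sqrt{-\theta}\,\ell_i\xi.
\end{equation}
In particular, the difference of any two of them has size $|\xi|$.

For $j\in\Z$ we define
\[
k_0=1,\quad k_1=1/r_2,\quad k_{j+2}=\lambda k_j,\quad\xi_j=k_j+k_{j-1},\quad N_j=|\xi_j|.
\]
Then $N_j\sim|k_j|\sim|\lambda|^{j/2}$. We have $(k_j,k_{j-1})=(\ell_1,1-\ell_1)\xi_j$ for even $j$, and $(k_{j-1},k_j)=(\ell_2,1-\ell_2)\xi_j$ for odd $j$. Thus $k_j$ is a frequency of $v$ for even $j$ and of $w$ for odd $j$. Its velocity is $c_j:=2\beta k_j$ or $c_j:=2\gamma k_j$, respectively. Assuming $\rho^4<|\lambda|$, we put
\[
t_j=\rho^{-j},\qquad h_j=t_{j-1}-t_j=\e t_j,\qquad p_j=-\sum_{l\le j}c_{l-1}h_l.
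\]
The line $L_j(t):=p_j+c_j(t-t_j)$ passes through $(t_{j+1},p_{j+1})$ and $(t_j,p_j)$.

Fix an even function $\chi\in C_0^\infty((-1,1))$ with $\chi\ge0$ and $\int\chi=1$, and let
\[
\Gamma(t,y):=(1+4i\alpha t)^{-\frac{d-1}2}\exp\Big(-\frac{|y|^2}{1+4i\alpha t}\Big).
\]
The envelope of the $j$-th pump is
\begin{equation}\label{pump}
a_j(t,x):=\frac{e^{i\phi_j}}{\delta h_j}\,\chi\Big(\frac{x^{(1)}-p_j-2\alpha\xi_j(t-t_j)}{\delta N_jh_j}\Big)\,\Gamma\Big(\frac{t-t_j}{h_j},\frac y{\sqrt{h_j}}\Big).
\end{equation}
Here $\phi_j=0$ for even $j$, and $\phi_j=\phi\in[0,2\pi]$ for odd $j$. The parameter $\delta$ lies in $[\delta_0/4,\delta_0/2]$, where the small constant $\delta_0=\delta_0(\alpha,\beta,\gamma,d)$ is fixed in Lemma~\ref{born}. Note that $(\p_t+2\alpha\xi_j\p_1-i\alpha\Delta_y)a_j=0$.

The unknowns, which we call \emph{modes}, are scalar functions $V_k$ and $Z_k$. Their \emph{carriers} $k$ range over the sets $\{\ell_i\xi_j\}_{i,j}$ and $\{(1-\ell_i)\xi_j\}_{i,j}$, respectively. They represent the envelopes of $v$ and $\overline w$. For $g\in\C$, the envelope system is
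\begin{equation}\label{env}
\begin{aligned}
(\p_t+2\beta k\p_1-i\beta\Delta_y)V_k&=g\sum_{(i,j):\ \ell_i\xi_j=k}(1-\ell_i)\,a_j\,Z_{(1-\ell_i)\xi_j},\\
(\p_t+2\gamma k\p_1+i\gamma\Delta_y)Z_k&=g\sum_{(i,j):\ (1-\ell_i)\xi_j=k}(1-\ell_i)\,\overline{a_j}\,V_{\ell_i\xi_j}.
\end{aligned}
\end{equation}
Each sum has at most four terms. We work in the Hilbert space $\cE^\sigma$ with squared norm $\sum_k|k|^{2\sigma}\|V_k\|_{L^2}^2+\sum_k|k|^{2\sigma}\|Z_k\|_{L^2}^2$, where $\sigma=0$ or $3/4$.

Let $F$ be the profile of $(V,Z)$ with respect to the unitary group generated by the left sides of \eqref{env}. Then \eqref{env} becomes
\[
\p_tF=A(t)F,\qquad A=\sum_{j\in\Z}A_j,
\]
where $A_j$ collects the terms containing $a_j$ or $\overline{a_j}$. On $\cE^0$, each $A_j(t)$ is $g$ times a bounded self-adjoint operator. The goal of this section is the following.

\begin{prop}\label{key}
Let $\e$ be sufficiently small. There are $g\in\R$, $\phi$, $\delta$, and $\mu\in(0,a/50)$ such that, for every $T=T_{n_0}$, the operator $1-\cI A$ on $\cX_T(\cE^{3/4})$ has a nontrivial kernel and a right inverse whose norm is bounded independently of $T$.
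\end{prop}

\subsection{Linear estimates}
In this subsection and the next, constants do not depend on $\e,g,\phi,\delta,j,n$.

\begin{lemm}\label{bound}
Let $\vartheta=(1-b)/b$. For all $j$ and $I$, we have $\|A_j\|_I\lesssim|g||I|/h_j$. If $I\subset I_0$ and $t_j<1/2$, we also have
\[
\|A_j\|_I\lesssim|g|\,h_j^{\vartheta/2}|I|^{(1-\vartheta)/2}.
\]
Moreover, $\|\sum_{j\in E}A_j\|_I\lesssim\sup_{j\in E}\|A_j\|_I$ for any $E\subset\Z$.
\end{lemm}

\begin{proof}
Coupled modes have comparable carriers, so the weights $|k|^\sigma$ play no role. The first bound follows from $|a_j|\lesssim h_j^{-1}$ and \eqref{triv}. The last one follows from the Cauchy--Schwarz inequality, since each mode occurs in a bounded number of terms.

For the second bound, note that $|t-t_j|\ge1/4$ on $I_0$. As $d\ge2$, the decay of $\Gamma$ gives $|a_j|\lesssim h_j^{-1/2}\mathbf 1_\Sigma$ for $t\in I$, where
\[
\Sigma:=\{(t,x):\ t\in I,\ |x^{(1)}-p_j-2\alpha\xi_j(t-t_j)|\le N_jh_j\}.
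\]
Let $f(t,x)=e^{i\nu t\Delta_y}F(t,x^{(1)}-ct,y)$ be a mode coupled by $a_j$, with profile $F$. By \eqref{vel}, a line with velocity $c$ stays in $\Sigma$ for a time $\lesssim h_j$. The Sobolev inequality in $t$ therefore gives
\[
\|f\|_{L^2(\Sigma)}^2\lesssim h_j\int\sup_{t\in I}\|F(t,x^{(1)},\cdot)\|_{L^2_y}^2\,dx^{(1)}\lesssim h_j\|\underline F\|_{H^b}^2,
\]
where $\underline F$ is $F$ rescaled in time to $(0,1)$. Trivially $\|f\|_{L^2(\Sigma)}^2\le|I|\|\underline F\|_{L^2}^2$. By interpolation,
\[
\|f\|_{L^2(\Sigma)}\lesssim h_j^{\vartheta/2}|I|^{(1-\vartheta)/2}\|\underline F\|_{H^{1-b}}.
\]
In the pairing that defines $\|A_j\|_I$, we apply the $H^b$ bound to the input and the $H^{1-b}$ bound to the test function. This proves the claim.
\end{proof}

In the variables $\widehat V(\eta)$ and $\widehat Z(-\zeta)$, the block of $A_j$ from $Z_{(1-\ell_i)\xi_j}$ to $V_{\ell_i\xi_j}$ has the kernel
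\begin{equation}\label{kerA}
g(1-\ell_i)\,\widehat{a_j}(0,\eta+\zeta)\,e^{-it\Phi_{ij}(\eta,\zeta)},
\end{equation}
where, with the velocities \eqref{vel} for $\xi=\xi_j$,
\[
\Phi_{ij}=(c_u-c_v)\eta^{(1)}+(c_u-c_w)\zeta^{(1)}+\alpha|\eta^\perp+\zeta^\perp|^2-\beta|\eta^\perp|^2-\gamma|\zeta^\perp|^2.
\]
The opposite block has the conjugate kernel, except that $g$ is not conjugated.

\begin{lemm}\label{trunc}
Let $1\le Q\ll P$. Let $A_j'$ be obtained from $A_j$ by restricting each kernel to a set of $(\eta,\zeta)$ that contains $\cB(N_j,P)\times\cB(N_j,P)$. Then, for every $I$,
\[
\|A_j-A_j'\|_I\lesssim|g|\Big(\|\widehat{a_j}(0)\|_{L^1(\R^d\setminus\cB(N_j,Q))}+\|\widehat{a_j}(0)\|_{L^\infty}Q^5N_j^{-1}P^{-1/2}\Big).
\]
\end{lemm}

\begin{proof}
The part where $\eta+\zeta\notin\cB(N_j,Q)$ is handled by Schur's test and \eqref{triv}. On the remaining part, neither $\eta$ nor $\zeta$ lies in $\cB(N_j,P/2)$. We use Lemma~\ref{CS}. By symmetry it suffices to treat the block whose output variable is $\eta$.

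If $|\eta^\perp|\ge P/4$, then (b) holds, because
\[
\nabla_{\zeta^\perp}\Phi_{ij}=2\alpha(\eta^\perp+\zeta^\perp)-2\gamma\zeta^\perp=2\gamma\eta^\perp+O(Q).
\]
Otherwise $|\eta^{(1)}|\gtrsim P^3/N_j$. Then $\Phi_{ij}=(c_w-c_v)\eta^{(1)}+O(Q^3+P^2)$, and (a) holds by \eqref{vel}.
\end{proof}

The system \eqref{env} is discretely self-similar, since
\[
a_{j+2}(\rho^{-2}t,\lambda\rho^{-2}x^{(1)},\rho^{-1}y)=\rho^2a_j(t,x^{(1)},y).
\]
Define $(\cD F)_{\lambda k}(\lambda\rho^{-2}x^{(1)},\rho^{-1}y):=C_\sigma F_k(x^{(1)},y)$, where $C_\sigma>0$ is chosen to make $\cD$ unitary on $\cE^\sigma$. Then
\begin{equation}\label{self}
A_{j+2}(t)=\rho^2\cD A_j(\rho^2t)\cD^{-1}.
\end{equation}

By Lemma~\ref{bound}, the series $\sum A_j$ converges in $\|\cdot\|_I$ uniformly for $I\subset I_0$, and
\begin{equation}\label{Abound}
\|A\|_I\lesssim|g|\big(\e^{-1}|I|+\e^{\vartheta/2}|I|^{(1-\vartheta)/2}\big).
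\end{equation}
Hence the propagator $\cS(t,t')$ of $\p_tF=AF$ exists on $I_0$, and by \eqref{self} on every $I_n$. Let $\cM:=\cS(T_0,T_1)\cD$ be the monodromy operator. Then
\begin{equation}\label{mono}
\cS(T_n,T_{n+1})=\cD^n\cM\cD^{-n-1},\qquad\cS(T_0,T_n)=\cM^n\cD^{-n}.
\end{equation}

\begin{lemm}\label{Mprop}
The operator $\cM$ is entire in $g$ and norm continuous in $(g,\phi,\delta)$. It has the following properties.
\begin{enumerate}
\item[(i)] $\cM$ is unitary on $\cE^0$ if $g\in i\R$.
\item[(ii)] $\|\cM\|\le e^{C(1+|g|)}$ for $|g|\le R:=c\e^{-1/2}$, where $c>0$ is a small constant.
\item[(iii)] $\cM-\cD$ is compact.
\end{enumerate}
\end{lemm}

\begin{proof}
By Lemma~\ref{bound}, $\cS(T_0,T_1)$ is the norm limit, locally uniformly in the parameters, of the propagators of the finite sums $\sum_{|j|\le m}A_j$. These sums are bounded operators, so their propagators are given by convergent Dyson series. Also, $a_j$ is continuous in $(\phi,\delta)$ with values in $L^\infty$. This proves the first assertion, and shows that the propagators on $\cE^0$ and $\cE^{3/4}$ agree on the intersection. For $g\in i\R$ the finite sums are skew-adjoint on $\cE^0$, which gives (i).

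Since $|I_0|\sim\e$, the second term in \eqref{Abound} is $\lesssim|g|\e^{1/2}\le c$. Hence we can divide $I_0$ into $O(1+|g|)$ intervals on which $\|A\|_I$ is small, and (ii) follows.

For (iii), we apply Lemma~\ref{trunc} to each term of a finite sum, taking first $Q$ and then $P$ large. This approximates $A$, uniformly in $I\subset I_0$, by operators $A'(t)$ with bounded Hilbert--Schmidt norms. The propagator $\cS'$ of $A'$ satisfies $\cS'(T_0,T_1)-1=\int_{I_0}A'(t)\cS'(t,T_1)\,dt$, which is a Hilbert--Schmidt operator. Thus $\cS(T_0,T_1)-1$ is compact.
\end{proof}

\subsection{The lower bound for the growth}
Let $n\ge1$. We follow a signal from the mode $V_{k_{2n}}$ at time $T_n$ to the mode $V_{k_0}$ at time $T_0$. Put
\begin{align*}
\psi_{\rm in}&:=\mathbf 1_{\{|x^{(1)}-L_{2n}(T_n)|\le N_{2n}h_{2n}\}}\,e^{-|y|^2/h_{2n+1}},\\
\psi_{\rm out}&:=\frac1{\delta h_0}\chi\Big(\frac{x^{(1)}-L_0(T_0)}{\delta h_0}\Big)e^{-|y|^2/h_0}.
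\end{align*}
We solve \eqref{env} with $V_{k_{2n}}(T_n)=\psi_{\rm in}$ and all other modes zero at time $T_n$, and define the entire function
\[
f_n(g):=\frac{(V_{k_0}(T_0),\psi_{\rm out})_{L^2}}{\|\psi_{\rm in}\|_{L^2}\|\psi_{\rm out}\|_{L^2}}.
\]

\begin{lemm}\label{born}
If $\delta_0$ is small enough, then for every $n\ge1$ there are $\phi\in[0,2\pi]$ and $\delta\in[\delta_0/4,\delta_0/2]$ such that the coefficient of $g^{2n}$ in $f_n$ has modulus at least $C^{-n}$.
\end{lemm}

\begin{proof}
\underline{Step 1: Reduction to one term.}
The mode $V_k$ can be coupled only to $Z_{k/r_1}$ and $Z_{k/r_2}$, and $Z_k$ only to $V_{r_1k}$ and $V_{r_2k}$. Let ``mode $j$'' mean $V_{k_j}$ for even $j$ and $Z_{k_j}$ for odd $j$. Then mode $j$ is coupled only to the modes $j\pm1$. So the Dyson term of order $2n$ passes through the modes $2n,2n-1,\dots,0$ in this order.

The step from $j$ to $j-1$ uses a pump $a_l$ with $\xi_l=\xi_j$, conjugated if $j$ is even. Either $l=j$, or $l-j$ is odd. The Dyson term is thus a trigonometric polynomial in $\phi$. In its coefficient of $e^{in\phi}$, every step has $l=j$.

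Let $B_n(\delta)$ be the pairing of this coefficient with $\psi_{\rm out}$. Since $\|\psi_{\rm in}\|_{L^2}\|\psi_{\rm out}\|_{L^2}\le C^n\e^{(d-1)/2}$, it suffices to find $\delta\in[\delta_0/4,\delta_0/2]$ with
\begin{equation}\label{goal}
|B_n(\delta)|\ge C^{-n}\e^{(d-1)/2}.
\end{equation}

\underline{Step 2: The longitudinal variable.}
The quantity $B_n$ is an integral over the final position $x^{(1)}$ and over the interaction times
\[
T_n=:s_{2n+1}<s_{2n}<\dots<s_1<s_0:=T_0.
\]
The factors depending on the longitudinal variable are evaluated along the broken line that ends at $(T_0,x^{(1)})$ and has velocity $c_j$ between $s_{j+1}$ and $s_j$. Write its $j$-th piece as $L_j(t)+d_j$. Put $d_0=\delta h_0\omega_0$, and let $\omega_j$ be the argument of $\chi$ in $a_j$ at time $s_j$. Then, for $1\le j\le2n$,
\[
\delta N_jh_j\omega_j=(c_j-2\alpha\xi_j)(s_j-t_j)+d_j=(c_{j-1}-2\alpha\xi_j)(s_j-t_j)+d_{j-1}.
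\]
These relations define a triangular affine bijection from $(x^{(1)},s_1,\dots,s_{2n})\in\R^{2n+1}$ to $\omega=(\omega_0,\dots,\omega_{2n})$.

By \eqref{vel}, $k_j(c_j-2\alpha\xi_j)+k_{j-1}(c_{j-1}-2\alpha\xi_j)=0$. Hence
\[
k_jd_j+k_{j-1}d_{j-1}=\delta\xi_jN_jh_j\omega_j.
\]
The sequence $N_j^2h_j$ is comparable to a geometric sequence with ratio $|\lambda|/\rho\ge|\lambda|^{3/4}$. For $\omega\in[-1,1]^{2n+1}$ we therefore get $|d_j|\lesssim\delta N_jh_j$, and
\begin{equation}\label{times}
s_j=t_j+\delta h_jE_j(\omega),\qquad|E_j(\omega)|\le C\qquad(1\le j\le2n),
\end{equation}
where $E_j$ is linear and independent of $\delta$. If $\delta_0$ is small, the ordering of the $s_j$ is automatic, and the characteristic function in $\psi_{\rm in}$ equals $1$ on the broken line. Changing variables, we obtain
\begin{equation}\label{Bn}
B_n(\delta)=C_*^n\int D(s_1,\dots,s_{2n})\prod_{j=0}^{2n}\chi(\omega_j)\,d\omega.
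\end{equation}
Here $C_*$ is the product of the two-periodic numbers $(1-\ell_i)N_j/|c_{j-1}-2\alpha\xi_j|$ over one period. It is nonzero and depends only on $\alpha,\beta,\gamma$. The function $D$ is the transverse factor, which we examine next.

\underline{Step 3: The transverse variables.}
Put $\nu_j=\beta$ for even $j$ and $\nu_j=-\gamma$ for odd $j$. Put $\tau_0=\tau_{2n+1}=0$ and $\tau_j=(-1)^{j+1}(s_j-t_j)/h_j$ for $1\le j\le2n$. Since $\overline{\Gamma(t,y)}=\Gamma(-t,y)$, we have
\[
D=\int\prod_{j=0}^{2n}\frac{\exp\Big(\dfrac{i|y_j-y_{j+1}|^2}{4\nu_j(s_j-s_{j+1})}\Big)}{(4\pi i\nu_j(s_j-s_{j+1}))^{(d-1)/2}}\ \prod_{j=0}^{2n+1}\Gamma\Big(\tau_j,\frac{y_j}{\sqrt{h_j}}\Big)\,dy_0\cdots dy_{2n+1}.
\]
We now allow $\delta$ in \eqref{times} to be complex, with $|\delta|\le\delta_0$. Then $\tau_j=O(\delta_0)$, and $(s_j-s_{j+1})/h_{j+1}$ is within $O(\delta_0)$ of a real number of size one.

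After the substitution $y_j\to\sqrt{h_j}\,y_j$, the function $D$ becomes a prefactor times
\[
\int\exp\Big(-\sum_{j,l}\mathsf M_{jl}\,y_j\cdot y_l\Big)dy=\Big(\frac{\pi^{2n+2}}{\det\mathsf M}\Big)^{\frac{d-1}2}.
\]
The modulus of the prefactor lies between $C^{-n}\e^{(d-1)/2}$ and $C^n\e^{(d-1)/2}$. The matrix $\mathsf M$ is symmetric and tridiagonal with bounded entries, and $\operatorname{Re}\mathsf M\ge\frac12$ if $\delta_0$ is small. The bound on $\operatorname{Re}\mathsf M$ shows that the integral is holomorphic in $\delta$ and has modulus at most $C^n$. The bound $\|\mathsf M\|\le C$ shows that its modulus is at least $C^{-n}$.

Thus \eqref{Bn} extends holomorphically to $|\delta|\le\delta_0$, with $|B_n|\le C^n\e^{(d-1)/2}$. At $\delta=0$, the function $D$ does not depend on $\omega$, so $|B_n(0)|\ge C^{-n}\e^{(d-1)/2}$.

We apply the two-constants theorem in the disc $|\delta|<\delta_0$ slit along $[\delta_0/4,\delta_0/2]$. The harmonic measure of the slit at $0$ is an absolute positive constant. Therefore \eqref{goal} holds, with a larger $C$, at some point of the slit.
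\end{proof}

\begin{lemm}\label{radius}
If $\e$ is small, there are $g\in\R$, $\phi$, and $\delta$ such that the spectral radius of $\cM$ on $\cE^{3/4}$ is at least $2$.
\end{lemm}

\begin{proof}
Fix $n$, and take $\phi$ and $\delta$ from Lemma~\ref{born}. By \eqref{mono} and Lemma~\ref{Mprop} on $\cE^0$,
\[
|f_n|\le1\ \text{ on }i\R,\qquad|f_n|\le e^{Cn(1+R)}\ \text{ on }\{|g|\le R\}.
\]
Put $m_n:=\max(1,\max_{[-R,R]}|f_n|)$. The axes cut the disc $|g|<R$ into four sectors. In each of them, the harmonic measure of the arc at the point $g$ is $\lesssim|g|^2/R^2$, as one sees by mapping the sector to a half disc by $g\mapsto g^2$. The two-constants theorem gives $|f_n|\le m_ne^{C'n}$ on the circle $|g|=R^{1/2}$. By Cauchy's inequality and Lemma~\ref{born},
\[
C^{-n}R^n\le m_ne^{C'n}.
\]

We choose $\e$ so small that $R\ge2Ce^{C'}|\lambda|^{3/4}$. Then $|f_n(g)|\ge(2|\lambda|^{3/4})^n$ for some $g\in[-R,R]$. Since $|k_{2n}/k_0|=|\lambda|^n$, it follows from \eqref{mono} that $\|\cM^n\|\ge2^n$ on $\cE^{3/4}$. This holds for a parameter $(g,\phi,\delta)$ that depends on $n$ but lies in the fixed compact set
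\[
[-R,R]\times[0,2\pi]\times[\delta_0/4,\delta_0/2].
\]

Suppose that the spectral radius were less than $2$ at each point of this set. By norm continuity, each point would have a neighborhood on which $\|\cM^m\|\le q^m$ for some $m\ge1$ and $q<2$. A finite covering would give $\|\cM^n\|=o(2^n)$ uniformly on the set, which is a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}
We fix the parameters given by Lemma~\ref{radius}. From now on, constants may depend on them and on $\e$.

\begin{proof}[Proof of Proposition~\ref{key}]
By Lemma~\ref{Mprop} (iii) and the analytic Fredholm theorem, the spectrum of $\cM$ in $\{|z|>1\}$ consists of isolated eigenvalues. So there is $F_*\ne0$ with $\cM F_*=z_*F_*$ and $|z_*|\ge2$. We choose $\mu\in(0,a/50)$ such that $\rho^{2\mu}<2$ and the circle $|z|=\rho^{2\mu}$ does not meet the spectrum.

By \eqref{mono}, there is a solution of $\p_tF=AF$ with $F(T_n)=z_*^{-n}\cD^nF_*$ for all $n$. By \eqref{self}, it satisfies $\|F\|_{X(I_n)}\lesssim2^{-n}\lesssim T_n^\mu$. Hence it is a nonzero element of the kernel of $1-\cI A$.

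To construct a right inverse, let $G\in\cX_T$. For $n\ge n_0$, let $F_n$ be the solution on $I_n$ of
\[
\p_t(F_n-G)=AF_n,\qquad F_n(T_{n+1})=0.
\]
By \eqref{Abound} and \eqref{self}, $\|F_n\|_{X(I_n)}\lesssim T_n^\mu\|G\|_{\cX_T}$. We look for $F$ in the form
\[
F(t)=F_n(t)+\cS(t,T_{n+1})\cD^{n+1}q_{n+1},\qquad t\in I_n.
\]
By \eqref{mono}, $F$ is continuous if $q_n=\cM q_{n+1}+g_n$ for all $n$, where $g_n:=\cD^{-n}F_n(T_n)$. Let $P_-$ and $P_+$ be the spectral projections of $\cM$ for $|z|<\rho^{2\mu}$ and $|z|>\rho^{2\mu}$. The recursion is solved by
\[
q_n=\sum_{m\ge0}\cM^mP_-g_{n+m}-\sum_{m=1}^{n-n_0}\cM^{-m}P_+g_{n-m}.
\]
Both sums are dominated by geometric series, and $\|q_n\|\lesssim T_n^\mu\|G\|_{\cX_T}$. Thus $\|F\|_{\cX_T}\lesssim\|G\|_{\cX_T}$, uniformly in $T$. Since $F-G$ tends to zero as $t\to0$, we have $F-\cI AF=G$.
\end{proof}

\section{The linearized system}
Let $\frac14<s<\frac12$. We have $h_j\sim N_j^{-\e'}$ with $\e':=2\log\rho/\log|\lambda|$. We take $\e$ in Proposition~\ref{key} so small that
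\[
\e'<\min\big(\tfrac1{200},\,2-4s\big).
\]
Put $Q_j:=N_j^{1/200}$. For $j\ge0$, it follows from \eqref{pump} that
\begin{equation}\label{ahat}
\|\widehat{a_j}(0)\|_{L^\infty}\lesssim N_j,\quad\|\widehat{a_j}(0)\|_{L^1}\lesssim Q_j,\quad\|\widehat{a_j}(0)\|_{L^1(\R^d\setminus\cB(N_j,Q_j))}\lesssim N_j^{-1}.
\end{equation}
Indeed, $|\widehat{a_j}(0)|$ has height $\lesssim N_j$ and decays rapidly at the scale $(N_jh_j)^{-1}$ in $\xi^{(1)}$ and $h_j^{-1/2}$ in $\xi^\perp$.

For a large integer $j_0$, we define the initial datum by
\[
\widehat{\varphi_j}(\xi_j\ee+\xi):=g\,\xi_j^{-1}\mathbf 1_{\cB(N_j,Q_j)}(\xi)\,\widehat{a_j}(0,\xi),\qquad\varphi:=\sum_{j\ge j_0}\varphi_j.
\]
Then $|\widehat{\varphi_j}|\lesssim1$, and
\begin{equation}\label{size}
\|\varphi_j\|_{L^2}\lesssim N_j^{-1}\|a_j(0)\|_{L^2}\lesssim N_j^{-1/2}h_j^{(d-3)/4}.
\end{equation}
Since $\e'<2-4s$, we have $\sum_j\|\varphi_j\|_{H^s}<\infty$. Hence $\|\varphi\|_{H^s}\to0$ as $j_0\to\infty$. For $d=3$, \eqref{size} also gives $\varphi\in B^{1/2}_{2,\infty}$.

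The linearization of \eqref{sys} at $(e^{it\alpha\Delta}\varphi\,\ee,0,0)$ is $\p_tF=KF$, where
\[
K:=\sum_{j\ge j_0}K_j,\qquad K_jF:=2\cN((\varphi_j\ee,0,0),F).
\]
In this section and the next, all spaces are regarded as real, and constants do not depend on $j$, $j_0$, or $T$.

\begin{prop}\label{key2}
Let $j_0$ be sufficiently large, and let $T=T_{n_0}$ be sufficiently small depending on $j_0$. Then the operator $1-\cI K$ on $\cX_T(\cH^{3/4})$ has a nontrivial kernel and a right inverse $\cR$ whose norm is bounded independently of $T$.
\end{prop}

We prove this by comparing $K$ with $A$. The operator $K_j$ involves only the components $v$ and $w$. In the variables $\widehat v(\eta)$ and $\overline{\widehat w(\zeta)}$, its block from $w$ to $v$ has the matrix kernel
\begin{equation}\label{kerK}
\widehat{\varphi_j}(\eta+\zeta)\,e^{-it\Phi(\eta,\zeta)}\,\ee\,\zeta^{\mathsf T},
\end{equation}
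and the opposite block has the adjoint kernel.

Put $\cB_k:=\cB(|k|,|k|^{1/10})$. The carriers of the $V$-modes form finitely many geometric progressions with ratio $\lambda$. So two distinct ones satisfy $|k-k'|\gtrsim|k|+|k'|$, and the same holds for the $Z$-modes. We can therefore fix $k_*$ such that, for each type of mode, the sets $k\ee+\cB_k$ with $|k|\ge k_*$ are disjoint.

Define $J:\cE^{3/4}\to\cH^{3/4}$ by $J(V,Z)=(0,v\ee,w\ee)$, where
\[
\widehat v(k\ee+\eta)=\widehat{V_k}(\eta),\qquad\overline{\widehat w(k\ee+\zeta)}=\widehat{Z_k}(-\zeta)\qquad(\eta,\zeta\in\cB_k,\ |k|\ge k_*),
\]
and $\widehat v$, $\widehat w$ vanish elsewhere. Define $J':\cH^{3/4}\to\cE^{3/4}$ by applying the same formulas to the first components of $v$ and $w$, and setting all other Fourier coefficients of $(V,Z)$ equal to zero. Both maps are bounded. The operator $\Pi:=J'J$ is a Fourier projection, and $\Pi J'=J'$.

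\begin{lemm}\label{compare}
For all large $j$ and all $I\subset[0,1]$,
\[
\|A_j-\Pi A_j\Pi\|_I+\|K_j-JA_jJ'\|_I\lesssim N_j^{-1/40}.
\]
\end{lemm}

\begin{proof}
Write $N=N_j$, $Q=Q_j$, and $P=cN^{1/10}$. We take $c>0$ so small that $\cB(N,P)\subset\cB_k$ for the four carriers $k$ coupled by $a_j$. Note that $Q^5P^{-1/2}\sim N^{-1/40}$. The bound for the first term then follows from Lemma~\ref{trunc} and \eqref{ahat}.

The kernel of $JA_jJ'$ is supported in the two sets
\[
\Omega_i:=\big(\ell_i\xi_j\ee+\cB_{\ell_i\xi_j}\big)\times\big((1-\ell_i)\xi_j\ee+\cB_{(1-\ell_i)\xi_j}\big),\qquad i=1,2.
\]
We split the kernel of $K_j$ into four parts. We describe the block with output variable $\eta$; the other block is treated in the same way. Let $m$ be the amplitude in \eqref{kerK}, multiplied by $\LR\eta^{3/4}\LR\zeta^{-3/4}$. For both blocks, the bounds on $m$ below are the same. Put $M:=\max(|\eta|,|\zeta|)\gtrsim N$.

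\underline{Case 1: $(\eta,\zeta)\in\Omega_i$.}
Write $\eta=\ell_i\xi_j\ee+\eta'$ and $\zeta=(1-\ell_i)\xi_j\ee+\zeta'$. Then
\[
\Phi(\eta,\zeta)-\Phi_{ij}(\eta',\zeta')=\Phi(\eta'^{(1)}\ee,\zeta'^{(1)}\ee)=O(N^{-7/5}),
\]
and $\zeta/\xi_j=(1-\ell_i)\ee+O(N^{-9/10})$. Hence, for $0\le t\le1$, the difference between \eqref{kerK} and $\ee\ee^{\mathsf T}$ times \eqref{kerA} is
\[
\lesssim\big(N^{-9/10}+\mathbf 1_{\{\eta'+\zeta'\notin\cB(N,Q)\}}\big)|\widehat{a_j}(0,\eta'+\zeta')|.
\]
By Schur's test, \eqref{ahat}, and \eqref{triv}, this part contributes $O(QN^{-9/10})$.

\underline{Case 2: $M\gg N$.}
Here $|m|\lesssim M\sim|\eta|$, and $|\Phi|\sim M^2$ because $\beta+\gamma\ne0$. For fixed $\eta$, some component of $\nabla_\zeta\Phi$ has modulus $\gtrsim M$ on the whole cylinder that supports $m(\eta,\cdot)$. If $|\tau|\gtrsim M^2$, we integrate first in that component, and find that the integral in \eqref{CS1} is $\lesssim M^{4b-3}Q^5$. If $|\tau|\ll M^2$, it is $\lesssim M^{2-4b}Q^5/N$. So this part contributes $O(Q^5N^{-1/2})$.

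\underline{Case 3: $\min(|\eta|,|\zeta|)\ll N$.}
Here $|m|\lesssim N^{7/4}$, and $|\Phi|\sim N^2$ because $\alpha\ne\beta$ and $\alpha\ne\gamma$. By \eqref{CS1} and $b\le9/16$, this part contributes
\[
O(N^{7/4}\cdot Q^5N^{-1}\cdot N^{2b-2})=O(Q^5N^{-1/8}).
\]

\underline{Case 4: $|\eta|\sim|\zeta|\sim N$ and $(\eta,\zeta)\notin\Omega_1\cup\Omega_2$.}
Here $|m|\lesssim N$. If $|\eta^\perp|\ge P/4$, condition (b) of Lemma~\ref{CS} holds, as in the proof of Lemma~\ref{trunc}. Otherwise $|\eta^{(1)}-\ell_i\xi_j|\gtrsim P^3/N$ for both $i$, while $\eta^{(1)}+\zeta^{(1)}=\xi_j+O(Q^3/N)$. Both linear factors in \eqref{factor} then have modulus $\gtrsim P^3/N$, and one of them has modulus $\gtrsim N$. The transverse part of $\Phi$ is $O(P^2)$, so condition (a) holds. This part contributes $O(Q^5P^{-1/2})$.

Each of the four contributions is $O(N^{-1/40})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key2}]
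We use two elementary facts about bounded operators.

First, suppose that $L$ has a right inverse $\cR$, that $Lf=0$ with $f\ne0$, and that $\|E\|\|\cR\|\le1/2$. Then $L-E$ has the right inverse $\cR(1-E\cR)^{-1}$, and its kernel contains $(1-\cR E)^{-1}f\ne0$.

Second, suppose that $1-L'L$ has a right inverse $\cR$ and that $f=L'Lf\ne0$. Then $1-LL'$ has the right inverse $1+L\cR L'$, and its kernel contains $Lf\ne0$.

Put $\cA:=\sum_{j\ge j_0}A_j$. By Lemma~\ref{bound} and \eqref{self}, $\|\cA\|_{I_n}\lesssim1$. By Lemmas~\ref{bound} and~\ref{compare}, for $n\ge n_0$,
\[
\|A-\Pi\cA\Pi\|_{I_n}\lesssim N_{j_0}^{-1/40}+T\sum_{j<j_0}h_j^{-1},\qquad\|K-J\cA J'\|_{I_n}\lesssim N_{j_0}^{-1/40}.
\]
Both right sides are small if we take first $j_0$ large and then $T$ small. By Proposition~\ref{key}, \eqref{duh}, and the first fact, $1-\cI\Pi\cA\Pi$ has a nontrivial kernel and a uniformly bounded right inverse. The second fact, with $L=\cI J\cA\Pi$ and $L'=J'$, gives the same for $1-\cI J\cA J'$. Another application of the first fact gives it for $1-\cI K$.
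\end{proof}

\section{Proof of the non-uniqueness}
We fix $j_0$ as in Proposition~\ref{key2}, and so large that $\|\varphi\|_{H^s}$ is as small as we wish.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\Theta:=(\varphi\ee,0,0)$. We look for solutions of the form $U(t)=e^{t\mathcal L}(\Theta+U_0+W(t))$ with $W\in\cX_T(\cH^{3/4})$. Since $\cN(\Theta,\Theta)=0$, the equation for $W$ is
\begin{equation}\label{eqW}
(1-\cI K)W=\cI\big[KU_0+\cN(U_0+W,U_0+W)\big].
\end{equation}

\underline{Step 1: Existence.}
We estimate $K_jU_0$ in two ways. By \eqref{nonlin} and \eqref{size},
\begin{equation}\label{Kj}
\|K_j\|_I\lesssim|I|^aN_j.
\end{equation}
On the other hand, $A_jJ'U_0$ depends only on the frequencies of $U_0$ of size $N_j$. So Lemmas~\ref{bound} and~\ref{compare} give
\[
\|K_jU_0\|_{Y(I)}\lesssim\big(N_j^{-1/40}+h_j^{-1}N_j^{-1/4}\big)\|U_0\|_{\cH^1}\lesssim N_j^{-1/40}\|U_0\|_{\cH^1}.
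\]
We take the geometric mean of these bounds with weights $1/50$ and $49/50$. The resulting power of $N_j$ is negative, and summing over $j$ we get
\[
\|KU_0\|_{Y(I_n)}\lesssim T_n^{a/50}\|U_0\|_{\cH^1}.
\]

Let $W_*$ be an element of the kernel of $1-\cI K$ with $\|W_*\|_{\cX_T}=1$. For $\omega\in[0,1]$, consider the equation
\begin{equation}\label{fix}
W=\omega W_*+\cR\,\cI\big[KU_0+\cN(U_0+W,U_0+W)\big]
\end{equation}
in the ball $\|W\|_{\cX_T}\le2$. By \eqref{nonlin} and \eqref{duh}, the last term has norm $\lesssim T^{a/50-\mu}(1+\|U_0\|_{\cH^1})^2$. Its Lipschitz constant is $\lesssim T^a(1+\|U_0\|_{\cH^1})$. Since $\mu<a/50$ and $\cR$ is bounded uniformly in $T$, the contraction principle gives a solution $W_\omega$ when $T$ is small. Applying $1-\cI K$ to \eqref{fix}, we see that $W_\omega$ solves \eqref{eqW}.

We have $\|W_\omega(t)\|_{\cH^{3/4}}\lesssim t^\mu$. So the corresponding function $U_\omega$ belongs to $C([0,T];\cH^s)$, and $U_\omega(0)=\Theta+U_0$. The series $\sum\varphi_j$ converges in $H^s$, and $s>1/4$. Hence $\sum_jK_j(U_0+W_\omega)$ converges to $2\cN(\Theta,U_0+W_\omega)$ in $C([0,T];\cH^{-2})$. Therefore $U_\omega$ solves \eqref{sys}.

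\underline{Step 2: Proof of (i).}
Fix $n\ge n_0$, and put $K^{(m)}:=\sum_{j_0\le j\le m}K_j$. By Lemma~\ref{bound}, \eqref{self}, and Lemma~\ref{compare},
\begin{equation}\label{tail}
\sup_{I\subset I_n}\|K-K^{(m)}\|_I\to0\qquad(m\to\infty).
\end{equation}
Together with \eqref{Kj}, this shows that $\|K\|_I\to0$ uniformly as $|I|\to0$ with $I\subset I_n$. By \eqref{lin} and \eqref{nonlin}, solutions of
\begin{equation}\label{eqF}
\p_tF=KF+\cN(F,F)
\end{equation}
in $X(I_n)$ are therefore unique, both forward and backward in time.

If $U_\omega(t)=U_{\omega'}(t)$ for some $t\in(0,T]$, it follows that $W_\omega=W_{\omega'}$ on $(0,T]$. Then $\omega=\omega'$ by \eqref{fix}.

\underline{Step 3: Proof of (ii).}
Take $b_0\in(\frac12,b]$ with $b_0<\frac12+\mu$. By rescaling, $\|\mathbf 1_IG\|_{H^{b_0-1}(\R)}\lesssim|I|^{1/2-b_0}\|G\|_{Y(I)}$. Hence
\[
\sum_{n\ge n_0}\|\mathbf 1_{I_n}\p_tW_\omega\|_{H^{b_0-1}(\R;\cH^{3/4})}\lesssim\sum_{n\ge n_0}T_n^{1/2-b_0+\mu}<\infty.
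\]
Thus $W_\omega\in H^{b_0}((0,T);\cH^{3/4})$, which is (ii).

\underline{Step 4: Proof of (iii).}
Let $F=U_0+W_\omega$ and fix $n>n_0$. Let $F^{(m)}$ solve \eqref{eqF} with $K^{(m)}$ in place of $K$. As its value at time $T_n$ we take a function in $\bigcap_l\cH^l$ that converges to $F(T_n)$ in $\cH^{3/4}$ as $m\to\infty$.

Divide $[T_n,T]$ into finitely many short intervals as in Step 2. By \eqref{tail} and the contraction principle on each of them, $F^{(m)}$ exists on $[T_n,T]$ for large $m$ and converges to $F$ in $C([T_n,T];\cH^{3/4})$. Therefore
\[
U^{(m)}(t):=e^{t\mathcal L}\Big(\Big(\sum_{j_0\le j\le m}\varphi_j\ee,0,0\Big)+F^{(m)}(t)\Big)
\]
solves \eqref{sys} on $[T_n,T]$ and converges to $U_\omega$ in $C([T_n,T];\cH^s)$.

Each $U^{(m)}$ is smooth, by the usual persistence of regularity. Indeed, its value at $T_n$ lies in every $\cH^l$, and the inequality $\LR{\eta+\zeta}^l\lesssim\LR\eta^l+\LR\zeta^l$ turns Proposition~\ref{HKest} into an estimate in $\cH^{3/4+l}$ that is linear in the higher norm.

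Since $U_\omega$ is uniformly continuous in $\cH^s$, the smooth solutions $U^{(m)}(\cdot+T_n)$ converge to $U_\omega$ in $C([0,T/2];\cH^s)$, provided that $n\to\infty$ and $m=m(n)$ grows fast enough. Replacing $T$ by $T/2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We apply Theorem~\ref{main} with an exponent in $(\max(s,\frac14),\frac12)$. The affine space $\Theta+\cH^1$ is dense in $\cH^s$, so it meets $\mathcal O$. Take a datum in the intersection. By (i) and (iii), there are two sequences of smooth solutions whose initial values converge to this datum in $\cH^s$, but whose values at any small $t>0$ converge to different limits. Hence no continuous extension exists. The well-posedness for $d=2$ and $s\ge1/2$ is \cite[Theorem 1.1]{HK}.
\end{proof}

\end{document}
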